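\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\crank}{\operatorname{crank}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\title[Stanton's crank conjectures without unimodality]{A short proof of Stanton's crank conjectures without unimodality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanton conjectured that the crank polynomials attached to Ramanujan's congruences, suitably modified, have quotients with non-negative coefficients upon division by certain cyclotomic polynomials. Bringmann, Gomez, Rolen, and Tripp deduced this from the Ji--Zang unimodality theorem, whose proof is long. We give a short proof that does not use unimodality. It rests on the inequality $M(m,n)-M(m+1,n)\ge(-1)^{n-m}$ for crank counts, which we prove for $2\le m\le n$ with two exceptions. The negative values allowed by this bound cancel in the quotients. Every step can be checked by hand.
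\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Partition congruences and the crank}

Ramanujan's congruences for the number $p(n)$ of partitions of $n$ state that
\begin{equation}\label{Eqn: Ramanujan}
p(\ell n+\beta)\equiv0\pmod{\ell}\qquad\text{for }(\ell,\beta)\in\{(5,4),(7,5),(11,6)\}.
\end{equation}
All three are explained by the \emph{crank}, a statistic predicted by Dyson \cite{Dyson} and constructed by Andrews and Garvan \cite{AG}. A partition without ones has crank equal to its largest part. If there are $\omega>0$ ones, then the crank is the number of parts exceeding $\omega$, minus $\omega$. Write $(a)_k:=\prod_{j=0}^{k-1}(1-aq^j)$, and define $M(m,n)$ and $\crank_n(\zeta)$ by
\begin{equation}\label{Eqn: product}
\frac{(q)_\infty}{(\zeta q)_\infty(\zeta^{-1}q)_\infty}=\sum_{n\ge0}\sum_{m\in\Z}M(m,n)\zeta^mq^n=\sum_{n\ge0}\crank_n(\zeta)q^n.
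\end{equation}
For $n\ge2$, exactly $M(m,n)$ partitions of $n$ have crank $m$ \cite{AG}. The product shows that $M(-m,n)=M(m,n)$, and that $M(m,n)=0$ for $|m|>n$.

\subsection{Stanton's conjectures}

Let $\Phi_\ell(\zeta):=1+\zeta+\dots+\zeta^{\ell-1}$. The crank explains \eqref{Eqn: Ramanujan} in the sense that $\Phi_\ell(\zeta)$ divides $\crank_{\ell n+\beta}(\zeta)$. The quotient has some negative coefficients, and Stanton \cite{Stanton} proposed to remove them by moving the two outermost terms inward.

\begin{defn*}
Let $(\ell,\beta)$ be as in \eqref{Eqn: Ramanujan}, let $n\in\N_0$, and put $N:=\ell n+\beta$. The \emph{modified crank} is
\[
\crank^*_{\ell,n}(\zeta):=\crank_N(\zeta)+\zeta^{N-\ell}-\zeta^N+\zeta^{\ell-N}-\zeta^{-N}.
\]
\end{defn*}

\begin{Conj}[Stanton]\label{Conj: Stanton}
For every $n\in\N_0$, each quotient below is a Laurent polynomial whose coefficients are non-negative:
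\begin{enumerate}[leftmargin=*,label=\textnormal{(\arabic*)}]
\item $\crank_{5n+4}(\zeta)/\Phi_5(\zeta^2)$;
\item $\crank^*_{\ell,n}(\zeta)/\Phi_\ell(\zeta)$ for $\ell\in\{5,7,11\}$.
\end{enumerate}
\end{Conj}

\begin{rmk*}
These are parts (2) and (3) of \cite[Conjecture 1.2]{BGRT}. As in that paper, Stanton's word ``positive'' in the first statement is read as ``non-negative''. The remaining part concerns the rank and was settled by Bringmann, Man, and Rolen \cite{BMR} with the Circle Method.
\end{rmk*}

\subsection{Results}

We give a new proof of the main theorem of Bringmann, Gomez, Rolen, and Tripp.

\begin{Thm}[Theorem 1.3 of \cite{BGRT}]\label{Thm: main}
Conjecture~\ref{Conj: Stanton} holds.
\end{Thm}

The proof in \cite{BGRT} shows that the modified crank is unimodal for $N\ge44$ and leaves smaller $N$ to direct calculation. Its main input is the theorem of Ji and Zang \cite[Theorem 1.7]{JZ} that
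\[
d(m,n):=M(m,n)-M(m+1,n)
\]
is non-negative for $n\ge44$ and $0\le m\le n-2$. That theorem takes up most of a long paper. It requires monotonicity theorems for two auxiliary families of partition functions, and its hardest case, $m=0$, ends with a numerical check up to $n=105$. Mao, Shi, and Zhu \cite{MSZ} have since proved log-concavity of the crank counts away from the tails, by analytic estimates and a computation up to $n=5000$.

Much less than unimodality is needed for Conjecture~\ref{Conj: Stanton}. Each coefficient of $\crank_N(\zeta)/\Phi_\ell(\zeta)$ is a sum
\[
d(m,N)+d(m+\ell,N)+d(m+2\ell,N)+\cdots
\]
with $m\ge2$, so the cases $m=0$ and $m=1$ never arise. Moreover, $\ell$ is odd, so the first arguments alternate in parity. We can therefore afford a lower bound that alternates in sign, and such a bound is much easier to prove.

\begin{Thm}\label{Thm: inequality}
Let $2\le m\le n$.
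\begin{enumerate}[leftmargin=*,label=\textnormal{(\arabic*)}]
\item If $(m,n)\notin\{(2,6),(3,7)\}$, then $d(m,n)\ge(-1)^{n-m}$.
\item If $m\ge7$ and $n\ne m+1$, then $d(m,n)\ge0$.
\end{enumerate}
\end{Thm}

We prove Theorem~\ref{Thm: inequality} from \eqref{Eqn: product} and the $q$-binomial theorem. The only other results assumed in the proof of Theorem~\ref{Thm: main} are the classical equidistribution theorems for the crank. As in \cite{BGRT}, they serve only to show that the quotients are Laurent polynomials.

\begin{rmk*}
The work closest to ours in method is that of Zhou \cite{Zhou} on concave compositions. The recurrences \eqref{Eqn: recurrences} below are contained in his Proposition 2.1, and Lemma~\ref{Lem: generating function} is equivalent to the case $c=1$ of the first identity in his Proposition 3.2. We include their short proofs. In Section 5 of his paper, Zhou suggests that his method may give another proof of the Ji--Zang theorem, and leaves this to the reader. Our contribution is the alternating bound and the observation that it suffices for Stanton's conjectures.
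\end{rmk*}

Section~\ref{Section: prelim} collects the divisibility statements and two lemmas on $q$-series. Both theorems are proved in Section~\ref{Section: proofs}. Section~\ref{Section: examples} gives examples and two questions.

\section{Preliminaries}\label{Section: prelim}

Put $M(r,t;n):=\sum_{m\equiv r\ (\mathrm{mod}\ t)}M(m,n)$. The first part of the next theorem is due to Garvan \cite{Garvan1988} and Andrews and Garvan \cite{AG}. The second is due to Garvan \cite[(1.17) and (1.18)]{Garvan1990}.

\begin{Thm}\label{Thm: equidistribution}
Let $n\in\N_0$.
\begin{enumerate}[leftmargin=*,label=\textnormal{(\arabic*)}]
\item For $(\ell,\beta)$ as in \eqref{Eqn: Ramanujan}, the number $M(r,\ell;\ell n+\beta)$ does not depend on $r$.
\item The number $M(r,10;5n+4)$ depends on $r$ only through its parity.
\end{enumerate}
\end{Thm}

Thus $\crank_{\ell n+\beta}(\zeta)$ is congruent to a constant multiple of $\Phi_\ell(\zeta)$ modulo $\zeta^\ell-1$, and $\crank_{5n+4}(\zeta)$ is congruent to $(a+b\zeta)\Phi_5(\zeta^2)$ modulo $\zeta^{10}-1$ for some $a,b\in\Z$. Hence, in $\Z[\zeta,\zeta^{-1}]$,
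\begin{equation}\label{Eqn: divisibility}
\Phi_\ell(\zeta)\mid\crank_{\ell n+\beta}(\zeta)\qquad\text{and}\qquad\Phi_5(\zeta^2)\mid\crank_{5n+4}(\zeta).
\end{equation}

For power series in $q$, we write $f\succeq g$ if $f-g$ has non-negative coefficients. Such inequalities may be added, and may be multiplied by any series with non-negative coefficients. Set $P_1:=1$ and
\[
P_j:=\frac{1}{(1-q^2)(1-q^3)\cdots(1-q^j)}\qquad(j\ge2).
\]
We note that
\begin{equation}\label{Eqn: small P}
(1-q)P_2=\frac1{1+q},\qquad(1-q)P_3=\frac{1-q+q^2}{1-q^6}=P_2-\frac{q}{1-q^3}.
\end{equation}
Part (1) of the following lemma is an observation of Chan and Mao \cite{CM}, also used in \cite{JZ}.

\begin{Lemma}\label{Lem: positivity}
Let $j\ge3$.
\begin{enumerate}[leftmargin=*,label=\textnormal{(\arabic*)}]
\item For every integer $r\ge2$, we have $(1-q^r)P_j\succeq0$.
\item If $j\ge5$ is odd, then $(1-q)P_j\succeq P_2-q$.
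\end{enumerate}
\end{Lemma}

\begin{proof}
For $r\in\{2,3\}$, the factor $1-q^r$ cancels against the denominator of $P_j$. Part (1) follows by induction from $1-q^{r+2}=(1-q^r)+q^r(1-q^2)$.

Summing two geometric series and then applying (1), we find for all $j\ge3$ that
\begin{align*}
(1-q)P_{j+2}&=\sum_{r\ge1}q^{(r-1)(j+1)}(1-q^r)P_j\\
&\succeq(1-q)P_j+q^{j+1}(1-q^2)P_j\succeq(1-q)P_j.
\end{align*}
For $j=3$, the first inequality reads $(1-q)P_5\succeq(1-q+q^4-q^6)P_3=P_2-q$. Part (2) follows by induction.
\end{proof}

We next compute the series
\[
D_m:=\sum_{i\ge0}d(m,m+i)q^i.
\]
For $a,b\ge1$, define
\begin{equation}\label{Eqn: F}
F_{a,b}:=(1-q)^2\sum_{k\ge0}\frac{q^{k(k+a+b)}}{(q)_k(q)_{k+b}}=(1-q)P_b+\sum_{k\ge1}q^{k(k+a+b)}P_kP_{k+b}.
\end{equation}
These series satisfy
\begin{equation}\label{Eqn: recurrences}
\begin{aligned}
F_{a,b}&=F_{a+1,b}+q^{a+b+1}F_{a+1,b+1},\\
F_{a,b+1}&=F_{a+1,b}+q^{b+1}F_{a+1,b+1}.
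\end{aligned}
\end{equation}
For the first relation, cancel the factor $1-q^k$ in the $k$-th term of $F_{a,b}-F_{a+1,b}$, and replace $k$ by $k+1$. For the second, cancel the factor $1-q^{k+b+1}$ in the $k$-th term of $F_{a,b+1}-q^{b+1}F_{a+1,b+1}$.

\begin{Lemma}\label{Lem: generating function}
For $m\ge1$, we have
\[
D_m=(1-q^{m-1})F_{3,m}+q^{m-1}(1-q^3)F_{4,m}.
\]
\end{Lemma}

\begin{proof}
The $q$-binomial theorem states that $\sum_{k\ge0}\frac{(x)_k}{(q)_k}t^k=\frac{(xt)_\infty}{(t)_\infty}$. Using it with $(x,t)=(\zeta q,\zeta^{-1}q)$ and then with $(x,t)=(0,\zeta q^{k+1})$, we write \eqref{Eqn: product} as
\[
(1-q)\sum_{k\ge0}\frac{\zeta^{-k}q^k}{(q)_k(\zeta q^{k+1})_\infty}=(1-q)\sum_{j,k\ge0}\frac{\zeta^{j-k}q^{jk+j+k}}{(q)_j(q)_k}.
\]
The terms with $j=k+m$ give $\sum_nM(m,n)q^n=q^mF_{2,m}/(1-q)$, a formula of Garvan (see \cite[Theorem 2.1]{JZ}). Two applications of \eqref{Eqn: recurrences} with $b=m$ now yield
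\begin{align*}
D_m=\frac{F_{2,m}-qF_{2,m+1}}{1-q}&=F_{3,m}-q^{m+2}F_{3,m+1}\\
&=(1-q^{m+2})F_{4,m}+(1-q^{m-1})q^{m+4}F_{4,m+1}.
\end{align*}
To finish, substitute $q^{m+4}F_{4,m+1}=F_{3,m}-F_{4,m}$.
\end{proof}

In Lemma~\ref{Lem: generating function}, the terms with $k=0$ contribute $(1-q^{m+2})(1-q)P_m$, and all other terms are divisible by $q^{m+4}$. So $D_m$ agrees with $(1-q)^2/(q)_\infty$ up to and including $q^m$, that is,
\begin{equation}\label{Eqn: stable}
d(m,m+i)=p(i)-2p(i-1)+p(i-2)\qquad(2\le i\le m).
\end{equation}
For $i=3,6,8,12$, the right-hand side is $0,2,3,7$, respectively. (Compare \cite[Lemma 2.5]{BGRT}.)

\section{Proof of the main results}\label{Section: proofs}

\subsection{A formula for the quotients}

The following telescoping identity also underlies the unimodality criteria in \cite[Lemmas 3.1 and 3.2]{BGRT}. Here we do not require its summands to be non-negative.

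\begin{Lemma}\label{Lem: quotient}
Let $\ell=2h+1$ and $s\in\N$. Let $f(\zeta)=\sum_mc_m\zeta^m$ be a Laurent polynomial that is divisible by $\Phi_\ell(\zeta^s)$ and satisfies $c_{-m}=c_m$. Write $\zeta^{sh}f(\zeta)/\Phi_\ell(\zeta^s)=\sum_kb_k\zeta^k$. Then, for $k\ge0$,
\[
b_{-k}=b_k=\sum_{j\ge0}\left(c_{k+sh+s\ell j}-c_{k+sh+s\ell j+s}\right).
\]
\end{Lemma}

\begin{proof}
Both $f(\zeta)$ and $\zeta^{-sh}\Phi_\ell(\zeta^s)$ are invariant under $\zeta\mapsto\zeta^{-1}$, so $b_{-k}=b_k$. Since $c_m=\sum_{|t|\le h}b_{m+st}$, we have $c_{k+sh}-c_{k+sh+s}=b_k-b_{k+s\ell}$. The sum therefore telescopes to $b_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm: inequality}}

\begin{proof}
Since $P_2-q\succeq\frac1{1+q}$, it is enough to show that
\begin{equation}\label{Eqn: goal}
D_m\succeq
\begin{cases}
P_2-q&\text{if }m\ge7,\\[2pt]
\frac1{1+q}&\text{if }m\in\{4,5,6\},\\[2pt]
\frac1{1+q}-q^4&\text{if }m\in\{2,3\}.
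\end{cases}
\end{equation}

Suppose first that $m\ge3$, and insert \eqref{Eqn: F} into Lemma~\ref{Lem: generating function}. By Lemma~\ref{Lem: positivity} (1), every term with $k\ge1$ has non-negative coefficients. We keep the two terms with $k=0$, together with the term with $k=1$ coming from $F_{3,m}$. In the latter we use $(1-q^{m-1})P_{m+1}\succeq(1-q^{m-1})P_m$. This gives
\[
D_m\succeq\left(1-q-q^{m+2}+q^{m+3}+q^{m+4}-q^{2m+3}\right)P_m=T_1+T_2+T_3+T_4,
\]
where
\begin{alignat*}{2}
T_1&:=(1-q)P_{m-2},&\qquad T_2&:=q^{m-1}(1-q^2)(1-q^3)P_m,\\
T_3&:=q^{m-1}(q^4-q^m)P_m,&T_4&:=q^{2m}(1-q^3)P_m.
\end{alignat*}
To check the equality, substitute $P_{m-2}=(1-q^{m-1})(1-q^m)P_m$ and expand. We always have $T_2\succeq0$ and $T_4\succeq0$. Also $T_3=0$ for $m=4$, and $T_3\succeq0$ for $m\ge6$ by Lemma~\ref{Lem: positivity} (1). We now read off \eqref{Eqn: goal} from Lemma~\ref{Lem: positivity} (2) and \eqref{Eqn: small P}.

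\begin{itemize}[leftmargin=*,itemsep=3pt]
\item If $m\ge7$ is odd, then $T_1\succeq P_2-q$.

\item If $m\ge8$ is even, then $T_1=(1-q)P_{m-3}/(1-q^{m-2})$, so
\[
T_1+T_2\succeq\frac{P_2-q}{1-q^{m-2}}+\frac{q^{m-1}}{1-q^{m-2}}=\frac{P_2}{1-q^{m-2}}-q\succeq P_2-q.
\]

\item If $m=6$, then
\[
T_1+T_2\succeq\frac{1-q+q^2+q^5}{(1-q^4)(1-q^6)}=\frac{P_2-q}{1-q^6}\succeq P_2-qP_2=\frac1{1+q}.
\]

\item If $m=5$, then $T_2\succeq q^4+q^9$ and $T_3=q^8(1-q)P_5\succeq q^8P_2-q^9$, so
\[
T_1+T_2+T_3\succeq\frac{1-q+q^2}{1-q^6}+q^4+q^8P_2\succeq\frac{1-q+q^2+q^4}{1-q^6}\succeq\frac1{1+q}.
\]

\item If $m=4$, then $T_1=\frac1{1+q}$.

\item If $m=3$, then $T_3=-q^5(1-q)P_3\succeq-q^5P_2$ and $T_4=q^6P_2$, so
\[
T_1+T_2+T_3+T_4\succeq1-q+q^2-\frac{q^5}{1+q}=\frac1{1+q}+q^3-q^4.
\]
\end{itemize}

For $m=2$, the factor $1-q^{m-1}$ is not covered by Lemma~\ref{Lem: positivity} (1). We therefore apply \eqref{Eqn: recurrences} twice more, now with $b=1$:
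\begin{align*}
D_2&=(1-q)F_{3,2}+(q-q^4)F_{4,2}\\
&=(1-q)F_{4,1}+(q+q^2-q^3-q^4)F_{4,2}=AF_{5,1}+BF_{5,2},
\end{align*}
where
\[
A:=(1-q^3)+q^2(1-q^2),\qquad B:=q^3(1-q^2)+q^4(1-q^3).
\]
For $j\ge3$ we have $AP_j\succeq0$ and $BP_j\succeq0$. We may thus discard every term of \eqref{Eqn: F} with $k+b\ge3$, which leaves
\[
D_2\succeq A\left(1-q+q^7P_2\right)+B(1-q)P_2=\frac1{1+q}-q^4+q^5+q^8+q^9.
\]
Indeed, after multiplication by $1-q^2$, both sides of this equality become
\[
1-q-q^4+q^5+q^6-q^7+q^8+q^9-q^{10}-q^{11}.
\]
This proves \eqref{Eqn: goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm: main}}

\begin{proof}
Consider first part (1) of Conjecture~\ref{Conj: Stanton}, and let $N=5n+4$. By \eqref{Eqn: divisibility} and Lemma~\ref{Lem: quotient} with $s=h=2$, every coefficient of the quotient is a sum of differences $M(m,N)-M(m+2,N)$ with $m\ge4$. Such a difference is the coefficient of $q^{N-m}$ in $D_m+qD_{m+1}$. It is non-negative, because \eqref{Eqn: goal} gives
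\[
D_m+qD_{m+1}\succeq\frac1{1+q}+\frac q{1+q}=1.
\]

For part (2), let $N=\ell n+\beta$ and $h=\frac{\ell-1}2$, so that $2\le h<N$. By \eqref{Eqn: divisibility} and Lemma~\ref{Lem: quotient} with $s=1$, for $m\ge h$ the coefficient of $\zeta^{\pm(m-h)}$ in $\zeta^h\crank_N(\zeta)/\Phi_\ell(\zeta)$ is
\[
S(m):=\sum_{j\ge0}d(m+\ell j,N).
\]
The two exceptions in Theorem~\ref{Thm: inequality} (1) do not occur in these sums, since $N\ne7$ and since $N=6$ forces $h=5$. In particular, $S(N-1)\ge-1$ and $S(N)\ge1$, while $S(m)=0$ for $m>N$. Passing to the modified crank adds
\[
\frac{\zeta^h(\zeta^{N-\ell}-\zeta^{-N})(1-\zeta^\ell)}{\Phi_\ell(\zeta)}=\zeta^{N-1-h}+\zeta^{-(N-1-h)}-\zeta^{N-h}-\zeta^{-(N-h)}
\]
to the quotient. The new quotient is therefore a Laurent polynomial, and its coefficients belonging to $m\ge N-1$ are non-negative. It remains to prove that $S(m)\ge0$ for $h\le m\le N-2$.

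Write $N-m=\ell t+r$ with $0\le r<\ell$. As $\ell$ is odd, Theorem~\ref{Thm: inequality} (1) gives
\[
S(m)=\sum_{j=0}^td(m+\ell j,N)\ge\sum_{j=0}^t(-1)^{r+t-j}.
\]
The last sum is non-negative unless $r$ is odd and $t$ is even. In that case it equals $-1$, so it suffices to find one summand that exceeds its lower bound.

If $r=1$, then $t\ge2$, because $t$ is even and $N-m\ge2$. The summand with $j=t-1$ is $d(m',m'+\ell+1)$, where $m'=m+\ell(t-1)>\ell+1$. By \eqref{Eqn: stable}, it equals $2$, $3$, or $7$, and so exceeds $1$.

If $r\ge3$, then we claim that the last summand, $d(N-r,N)$, exceeds $-1$. For $N-r\ge7$, this is Theorem~\ref{Thm: inequality} (2). Otherwise $h\le N-r\le6$ and $3\le r\le\ell-2$, whence $h+3\le N\le\ell+4$. Together with $N\equiv\beta\pmod{\ell}$, this forces $\ell=5$, $N=9$, and $r=3$. Since $d(6,9)=0$ by \eqref{Eqn: stable}, the proof is complete.
\end{proof}

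\section{Examples and ideas for further work}\label{Section: examples}

\subsection{Examples}

The cancellation used above is already visible for $\ell=5$ and $N=9$:
\[
\begin{array}{c|rrrrrrrr}
m&2&3&4&5&6&7&8&9\\ \hline
M(m,9)&2&3&1&2&1&1&0&1\\
d(m,9)&-1&2&-1&1&0&1&-1&1\\
S(m)&0&1&0&1&0&1&-1&1
\end{array}
\]
The negative differences at $m=2$ and $m=4$ are offset by those at $m=7$ and $m=9$. Although $\crank^*_{5,1}(\zeta)$ is not unimodal, we obtain
\[
\frac{\zeta^2\crank^*_{5,1}(\zeta)}{\Phi_5(\zeta)}=\zeta^{-5}+\zeta^{-3}+\zeta^{-1}+\zeta+\zeta^3+\zeta^5.
\]

Lemma~\ref{Lem: generating function} also gives $d(2,6)=d(3,7)=0$ and $d(6,13)=-1$. Hence the two exceptions in Theorem~\ref{Thm: inequality} (1) are necessary, and the condition $m\ge7$ in part (2) cannot be relaxed to $m\ge6$.

\subsection{Questions}

\begin{enumerate}[leftmargin=*]
\item For $m\ge4$, Theorem~\ref{Thm: inequality} (1) says that there are at least as many partitions of $n$ with crank $m$ as with crank $m+1$, once those of the form $(m,2,\dots,2)$ and $(m+1,2,\dots,2)$ are set aside. Is there a simple injection that shows this? It would be a step toward a combinatorial meaning for Stanton's coefficients.
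\item The Stanton-type statements for colored partitions in \cite{BGRT} are proved there under a unimodality conjecture. By Lemma~\ref{Lem: quotient}, only sums of differences away from the center matter. Can these sums be bounded directly?
\end{enumerate}

\end{document}
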